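# Cavity-mediated phase gates near the limit set by dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the error of a controlled phase gate between two atoms in a lossy cavity can be made at a given cooperativity $C=g^2/\kappa\Gamma$. In the setup of Pachos and Beige, one pair of shaped laser pulses, common to both atoms, yields a controlled-Z gate with an error of at most $1.155/\sqrt C+1.31/C$. The lowest leading coefficient previously reported for a gate without measurements is, to our knowledge, 1.79. Counting every emitted photon as a failure, we prove that the coefficient is at least 1 for all measurement-free schemes that leave one qubit level of each atom uncoupled. Under arbitrary local control it is at least $1/\sqrt2$, and this value is attained when auxiliary levels and feedback are available.

## I. Introduction

Light confined between two mirrors can entangle atoms that never come close to each other. This makes optical cavities attractive for quantum computation, but it also exposes the qubits to two loss channels. A photon can leave the resonator at a rate $\kappa$, and an excited atom can decay at a rate $\Gamma$. Suppressing one channel enhances the other, and the best compromise depends on the atom-cavity coupling $g$ through the cooperativity $C=g^2/\kappa\Gamma$.

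Many proposals limit these losses by keeping the system close to dark states [1–5]. Pachos and Beige [4] obtained phase gates in a single step, with lasers that address both atoms at once. They tested the underlying Raman and STIRAP processes numerically at $C=100$ and found success rates of 0.857 and 0.876 for preparing a maximally entangled state.

Sørensen and Mølmer [6] argued from an example that an error of order $1/\sqrt C$ is typical of gates based on a controlled interaction. Better scalings are known for schemes that use measurements to tolerate or flag emissions [6–8], and error detection has been demonstrated [9]. Without measurements, the best result we know of is that of Jandura *et al.* [10]. In the limit of long pulses, their two driven-cavity protocols give a controlled-Z gate with average infidelities $1.99/\sqrt C$ and $1.79/\sqrt C$. Goto and Ichimura [11] bounded the success rate of adiabatic state transfer. Limits valid for arbitrary pulses have been derived for directly interacting atoms [12–14], but we are not aware of such a limit for cavity gates.

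Here we lower the coefficient to $2/\sqrt3\approx1.155$ and show that little room is left. The gate uses the level scheme, the common addressing and the blocking mechanism of Refs. [3,4]. The new elements are the choice of pulses, a rigorous error estimate for every $C$ and every gate angle, and two lower bounds.

Section II defines the gate error and reduces the dynamics to the ground states. Section III constructs the gate and a nearly optimal preparation of an entangled state. Section IV contains the lower bounds, and Section V our conclusions.

## II. Elimination of the excited states

Each atom has qubit levels $|0\rangle$ and $|1\rangle$, a third ground state $|\sigma\rangle$ and an excited state $|2\rangle$. The cavity mode $b$ is resonant with the 1-2 transition. With $\hbar=1$, the evolution under the condition of no emission is generated by [4]

$$H_{\rm cond}=H_0+V+V^\dagger-\delta N_\sigma, \tag{1}$$

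where $N_\sigma$ counts the atoms in $|\sigma\rangle$ and

$$H_0=\sum_{i=1}^2 g\big(|2\rangle_{ii}\langle1|\,b+{\rm H.c.}\big)-\frac{\rm i}{2}\Big(\kappa b^\dagger b+\Gamma\sum_{i=1}^2|2\rangle_{ii}\langle2|\Big),$$

$$V=\frac12\sum_{i=1}^2\Big(\Omega_1^{(i)}|2\rangle_{ii}\langle1|+\Omega_\sigma^{(i)}|2\rangle_{ii}\langle\sigma|\Big).$$

Our aim is the gate $U={\rm diag}(1,1,1,e^{{\rm i}\varphi})$ with $0<\varphi\le\pi$. We write

$$s\equiv\sin(\varphi/2),$$

so that $s=1$ for the controlled-Z gate.

Let $\psi_{xy}$ be the unnormalized no-emission state that evolves from $|xy\rangle|0_{\rm cav}\rangle$. With the help of two reference qubits, the four inputs are collected in the vector $\Psi=\frac12\sum_{x,y}|xy\rangle_{\rm ref}\,\psi_{xy}$. Its ideal final form is $\Phi=\frac12\sum_{x,y}|xy\rangle_{\rm ref}\,U|xy\rangle$. At the end of the operation we define

$$P=\|\Psi\|^2,\qquad F=\|\langle\Phi|\Psi\rangle\|^2,\qquad \mathcal E=2\big(1-\sqrt F\big). \tag{2}$$

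Here $P$ is the success rate averaged over the inputs, and $F$ is the process fidelity when every emission counts as a failure. The error $\mathcal E$ equals $1-F+(1-\sqrt F)^2$.

Let $\chi=\langle\Phi|\Psi\rangle/\sqrt F$ be the normalized state left in the cavity (any unit vector if $F=0$). Expanding the norm gives

$$\mathcal E=(1-P)+\epsilon^2,\qquad \epsilon\equiv\|\Psi-\Phi\otimes\chi\|. \tag{3}$$

The quantity $\mathcal E$ also bounds the usual average infidelity when no detectors are used. Indeed, a Kraus operator $K$, restricted to the qubits, contributes $(|{\rm Tr}\,U^\dagger K|^2+{\rm Tr}\,K^\dagger K)/20$ to the average gate fidelity [15]. This is at least $|{\rm Tr}\,U^\dagger K|^2/16$. The no-emission operators alone therefore contribute at least $F\ge1-\mathcal E$.

We now consider weak, slow pulses,

$$V=\sqrt{\Gamma/2T}\;v(\tau),\qquad \delta=d/T,\qquad \tau=t/T, \tag{4}$$

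where $v$ is a fixed smooth function on a finite interval of $\tau$. We claim that a state with an empty cavity and no excited atom evolves according to

$$\frac{d\psi}{d\tau}=(-W+{\rm i}dN_\sigma)\,\psi,\qquad W=\frac\Gamma2\,v^\dagger({\rm i}H_0)^{-1}v, \tag{5}$$

up to an error $O(T^{-1/2})$ in norm. This is the effective-operator equation of Ref. [16].

To verify the error estimate, note that $H_0$ conserves the total number of photons and excited atoms. In each sector where this number is positive, $H_0$ is invertible because its anti-Hermitian part is negative definite. Let $\psi$ solve (5), and put $\psi_1=-H_0^{-1}V\psi$ and $\psi_2=-H_0^{-1}V\psi_1$. These vectors are $O(T^{-1/2})$ and $O(T^{-1})$. Substitution gives

$$({\rm i}\partial_t-H_{\rm cond})(\psi+\psi_1+\psi_2)=({\rm i}\partial_t+\delta N_\sigma)(\psi_1+\psi_2)-(V+V^\dagger)\psi_2=O(T^{-3/2}).$$

The conditional evolution is a contraction and lasts a time $O(T)$. The accumulated error is therefore $O(T^{-1/2})$, as claimed.

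To evaluate $W$, consider an excited atomic state coupled with strength $G$ to a single one-photon state. Inverting the corresponding $2\times2$ block gives the diagonal element

$$\frac\Gamma2\big\langle({\rm i}H_0)^{-1}\big\rangle=\frac1{1+4G^2/\kappa\Gamma}. \tag{6}$$

We need the cases $G=0$, $g$ and $\sqrt2g$. They give, respectively, $1$ and

$$\eta\equiv\frac1{1+4C},\qquad k^2\equiv\frac1{1+8C}.$$

## III. Entangling operations with shaped pulses

### A. Phase gate with common addressing

As in Ref. [4], each laser reaches the two atoms with opposite signs,

$$\Omega_1^{(1)}=-\Omega_1^{(2)}=\sqrt{2\Gamma/T}\;p(\tau),\qquad \Omega_\sigma^{(1)}=-\Omega_\sigma^{(2)}=\sqrt{2\Gamma/T}\;r(\tau),$$

with $p$ real. The input $|00\rangle$ is unaffected.

The input $|10\rangle$ explores the states $(|10\rangle,|\sigma0\rangle)$. Both are driven to $|20\rangle$, which has $G=g$. Hence

$$W=\eta\,ww^\dagger,\qquad w^\dagger=(p,\;r). \tag{7}$$

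The input $|01\rangle$ behaves in the same way.

For the input $|11\rangle$ we introduce

$$|A\rangle=\frac{|\sigma1\rangle+|1\sigma\rangle}{\sqrt2},\qquad |\alpha\rangle=\frac{|21\rangle-|12\rangle}{\sqrt2},\qquad |\tilde\alpha\rangle=\frac{|2\sigma\rangle-|\sigma2\rangle}{\sqrt2}.$$

The lasers act as

$$v|11\rangle=\sqrt2\,p\,|\alpha\rangle,\qquad v|A\rangle=r|\alpha\rangle+p|\tilde\alpha\rangle,\qquad v|\sigma\sigma\rangle=\sqrt2\,r\,|\tilde\alpha\rangle.$$

The state $|\alpha\rangle$ has $G=0$, while $|\tilde\alpha\rangle$ has $G=g$. In the basis $(|11\rangle,|A\rangle,|\sigma\sigma\rangle)$ we thus have $N_\sigma={\rm diag}(0,1,2)$ and

$$W=w_1w_1^\dagger+\eta\,w_2w_2^\dagger,\qquad w_1^\dagger=(\sqrt2p,\;r,\;0),\qquad w_2^\dagger=(0,\;p,\;\sqrt2r). \tag{8}$$

Since $W\ge0$ in both sectors, all propagators of (5) are contractions.

We choose the pulses

$$\boxed{\;p=\frac{{\rm sech}\,\tau}{\sqrt{2\mu}},\qquad r=\frac{\tanh\tau-{\rm i}d}{\sqrt\mu},\qquad d=\cot\frac\varphi2,\qquad \mu=\frac{\sqrt{\eta\,(1+s^2/3)}}{s}\;} \tag{9}$$

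on the interval $|\tau|\le\tau_0$. Hyperbolic pulses are familiar from solvable two- and three-level models [17,18]. The parameter $\mu$ sets how far the state lags behind the dark state of $w_1w_1^\dagger$. A large lag causes atomic decay, while a small one requires strong lasers and causes cavity decay.

If the term $\eta\,w_2w_2^\dagger$ is omitted from (8), Eq. (5) has the exact solution

$$\psi^{(0)}=\frac1z\big(\mu+{\rm i}d-\tanh\tau,\;\;{\rm sech}\,\tau,\;\;0\big)^{\sf T},\qquad z=1+\mu+{\rm i}d. \tag{10}$$

The adjoint equation $d\xi/d\tau=\xi\,(w_1w_1^\dagger-{\rm i}dN_\sigma)$ is solved by the row vector

$$\xi=\frac1z\big(\mu+{\rm i}d+\tanh\tau,\;\;-{\rm sech}\,\tau,\;\;0\big). \tag{11}$$

Both statements follow by differentiation from $w_1^\dagger\psi^{(0)}=\xi w_1=\sqrt\mu\,{\rm sech}\,\tau/z$.

Up to $O(e^{-\tau_0})$, the vector $\psi^{(0)}(-\tau_0)$ equals $|11\rangle$ and $\xi(\tau_0)$ equals $\langle11|$. We drop these corrections and those of order $T^{-1/2}$ for the moment. The unperturbed return amplitude is then $\xi\psi^{(0)}=1-2/z$. With $z_0=1+{\rm i}d$ one has $e^{{\rm i}\varphi}=1-2/z_0$ and $|z|\ge|z_0|=1/s$. It follows that

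$$\big|\xi\psi^{(0)}-e^{{\rm i}\varphi}\big|=\frac{2\mu}{|zz_0|}\le2\mu s^2. \tag{12}$$

We now restore the omitted term, writing $W_2=w_2w_2^\dagger$. Let $K_{xy}$ be the amplitude for the input $|xy\rangle$ to return to itself with an empty cavity, and let $\mathcal U$ be the full propagator of (5). Two applications of Duhamel's formula give the identity

$$K_{11}=\xi\psi^{(0)}-\eta\int\xi W_2\psi^{(0)}d\tau+\eta^2\iint_{\tau'<\tau}(\xi W_2)(\tau)\;\mathcal U(\tau,\tau')\;(W_2\psi^{(0)})(\tau')\,d\tau'd\tau. \tag{13}$$

Equations (9)–(11) imply

$$|w_2^\dagger\psi^{(0)}|=|\xi w_2|\le\frac{s\,{\rm sech}^2\tau}{\sqrt{2\mu}},\qquad \|w_2\|^2\le\frac{2(1+d^2)}\mu=\frac2{\mu s^2}.$$

Since $\int{\rm sech}^4\tau\,d\tau=4/3$, the single integral in (13) is at most $2s^2/3\mu$ in modulus. Moreover, $\|W_2\psi^{(0)}\|$ and $\|\xi W_2\|$ are at most ${\rm sech}^2\tau/\mu$. Because $\|\mathcal U\|\le1$, the double integral is at most $4/\mu^2$. Therefore

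$$|K_{11}-e^{{\rm i}\varphi}|\le2\mu s^2+\frac{2\eta s^2}{3\mu}+\frac{4\eta^2}{\mu^2}. \tag{14}$$

The same identity applies to (7), with $W_2$ replaced by $ww^\dagger$ and with constant unperturbed vectors $(1,0)$. Here $\int p^2d\tau=1/\mu$. Also $\|w\|^2\le1/\mu s^2$, so that $\int p\,\|w\|\,d\tau\le\pi/(\sqrt2\,\mu s)$. This gives

$$|K_{10}-1|=|K_{01}-1|\le\frac\eta\mu+\frac{\pi^2\eta^2}{2\mu^2s^2}. \tag{15}$$

From (2) we have $\sqrt F\ge\frac14{\rm Re}\,(1+K_{01}+K_{10}+e^{-{\rm i}\varphi}K_{11})$. Inserting (14), (15) and the value of $\mu$, we obtain

$$\mathcal E\le|K_{10}-1|+\tfrac12|K_{11}-e^{{\rm i}\varphi}|\le2s\sqrt{\eta\,(1+s^2/3)}+\frac{\pi^2+4s^2}{2(1+s^2/3)}\,\eta.$$

The last fraction is largest at $s=1$, where it is below $5.21$, and $\eta<1/4C$. The strict inequalities leave room for the dropped corrections, if first $\tau_0$ and then $T$ is chosen large enough. Thus, for every $g$, $\kappa$, $\Gamma$ and $\varphi$, there are pulses of finite duration with

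$$\boxed{\;\mathcal E\le\frac{s\sqrt{1+s^2/3}}{\sqrt C}+\frac{1.31}{C}\;} \tag{16}$$

For the controlled-Z gate, $d=0$ and the leading term is $2/\sqrt{3C}$. Compared with $1.79/\sqrt C$ [10], the same error is reached at leading order with a cooperativity that is 2.4 times smaller. This comparison is conservative, because we give no credit to runs in which a photon is lost. At $C=100$, Eq. (16) guarantees $F>0.875$.

A single application of Duhamel's formula, with the same integrals, shows that each final state lies within $O(C^{-1/2})$ of its target. Hence $\epsilon^2=O(1/C)$. Since $P-F\le\epsilon^2$, the fidelity under the condition of no emission is $F/P=1-O(1/C)$.

### B. Preparation of a maximally entangled state

If only the state $|A\rangle$ is wanted, it pays to address the atoms individually. We use the adiabatic transfer of Ref. [1], whose losses were studied in Ref. [11], and stop it halfway.

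The atoms start in $|\sigma1\rangle$, and we take $d=0$ and $v=\sum_ir_i|2\rangle_{ii}\langle\sigma|$ with real $r_i$. The state remains of the form $X|\sigma1\rangle+Y|1\sigma\rangle$. The antisymmetric and symmetric combinations of $|21\rangle$ and $|12\rangle$ have $G=0$ and $G=\sqrt2g$. Equation (5) becomes

$$\frac{dX}{d\tau}=-\frac{r_1}2\big[(r_1X-r_2Y)+k^2(r_1X+r_2Y)\big],$$

$$\frac{dY}{d\tau}=\frac{r_2}2\big[(r_1X-r_2Y)-k^2(r_1X+r_2Y)\big].$$

These equations are solved by

$$X^2=1-2k(1+k)^2\tau,\qquad Y^2=2k(1-k)^2\tau,\qquad r_1=\frac{1+k}X,\qquad r_2=\frac{1-k}Y.$$

The divergence of $r_2$ at $\tau=0$ is avoided by starting the pulses at a small $\tau_1>0$. By contractivity, this changes the final state by only $O(\sqrt{\tau_1})$. Stopping at $X=Y$ produces $|A\rangle$ with a success rate and a conditional fidelity arbitrarily close to

$$P=\frac{(1-k)^2}{1+k^2}>1-\frac1{\sqrt{2C}} \tag{17}$$

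and to one, respectively. At $C=100$ the success rate is $0.929$.

## IV. Limits on the avoidance of dissipation

We now drop the restrictions on pulse strength, duration and level structure. Let

$$H_{\rm cond}=H_1(t)+H_2(t)+H_c(t)+V_1+V_2-\tfrac{\rm i}2\Lambda, \tag{18}$$

$$V_i=g\big(S_i^\dagger b+S_ib^\dagger\big),\qquad \Lambda=\kappa b^\dagger b+\Gamma(\Pi_1+\Pi_2).$$

Here $H_1$, $H_2$ and $H_c$ are arbitrary Hermitian operators on atom 1, atom 2 and the cavity. The projector $\Pi_i$ selects the excited levels of atom $i$. The operators $S_i$ may depend on time and need only satisfy $S_i^\dagger S_i\le\Pi_i$.

This form allows any number of levels, any detunings and a driven cavity. It is also preserved when a coherent field is displaced out of $b$, so that photons from such a field need not count as emissions. To avoid questions of operator domains, one may truncate the cavity at any photon number. None of the estimates depends on the cutoff.

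Put $n_i=\|\Pi_i\Psi\|^2$ and $n_c=\|b\Psi\|^2$. The emission rate is $\ell=\kappa n_c+\Gamma(n_1+n_2)$, and $\int\ell\,dt=1-P$. The inequality between the arithmetic and geometric means gives

$$g\sqrt{n_c}\,\big(\sqrt{n_1}+\sqrt{n_2}\big)\le g\sqrt{2n_c(n_1+n_2)}\le\sqrt{C/2}\;\ell. \tag{19}$$

In each case below, we find a quantity that must change during the gate and whose rate of change is controlled by (19).

### A. Gates with an uncoupled qubit level

Suppose that no measurements are made and that $H_i$, $S_i$, $S_i^\dagger$ and $\Pi_i$ annihilate the level $|0\rangle$ of each atom. An energy shift of this level can be removed as a global phase. This class contains the phase gates of Refs. [3,4,10] and of Section III A. We compare the evolutions of different inputs through an overlap, an idea also used for the Rydberg blockade in Ref. [14].

If atom 1 starts in $|0\rangle$, then $\psi_{0y}=|0\rangle\otimes\beta_y$, where $\beta_y$ is a state of atom 2 and the cavity. It evolves under $H_2+H_c+V_2-\frac{\rm i}2\Lambda'$, with $\Lambda'=\kappa b^\dagger b+\Gamma\Pi_2$. We define two vectors of atom 1 and their overlap,

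$$u_y=\langle\beta_y|\psi_{1y}\rangle,\qquad m_1=\langle u_0|u_1\rangle.$$

Initially $u_0=u_1=|1\rangle$ and $m_1=1$.

For the ideal final states $e^{{\rm i}\varphi xy}|xy\rangle\otimes\chi$ one finds $m_1=e^{{\rm i}\varphi}$. The overlap $m_1$ is linear or antilinear in each of the four vectors $\psi_{xy}$. It is bounded by the product of their norms, which are at most one. Replacing the vectors by their ideal values one at a time therefore changes $m_1$ by at most the sum of the four distances. By the Cauchy–Schwarz inequality this sum is at most $4\epsilon$. At the end of the gate, consequently,

$$|m_1-1|\ge2s-4\epsilon. \tag{20}$$

In the derivative of $u_y$, the operator $H_2+H_c+V_2$ cancels, leaving

$$\dot u_y=-{\rm i}H_1u_y-\tfrac\Gamma2\Pi_1u_y-\langle\beta_y|\Lambda'|\psi_{1y}\rangle-{\rm i}g\Big(S_1^\dagger\langle\beta_y|b\psi_{1y}\rangle+\langle b\beta_y|S_1\psi_{1y}\rangle\Big).$$

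In $\dot m_1$ the operator $H_1$ cancels as well. Write $f_{xy}=\|b\psi_{xy}\|$ and $h_y=\|\Pi_1\psi_{1y}\|$. Then $\|S_1u_y\|$, $\|\Pi_1u_y\|$ and $\|S_1\psi_{1y}\|$ are all at most $h_y$. Also $h_0^2+h_1^2=4n_1$ and $\sum f_{xy}^2=4n_c$.

The four terms of $\dot m_1$ proportional to $g$ are bounded in total by

$$g\big[h_0(f_{11}+f_{00})+h_1(f_{01}+f_{10})\big]\le4\sqrt2\,g\sqrt{n_1n_c}.$$

The damping terms are bounded by

$$\Gamma h_0h_1+\sum_y\|\Lambda'^{1/2}\beta_y\|\,\|\Lambda'^{1/2}\psi_{1y}\|\le\frac12\sum_{x,y}\langle\psi_{xy}|\Lambda|\psi_{xy}\rangle=2\ell.$$

Exchanging the atoms defines an overlap $m_2$ with the same properties. Adding the two estimates and using (19), we obtain

$$|\dot m_1|+|\dot m_2|\le4\big(1+\sqrt C\big)\,\ell.$$

Integration and (20) yield

$$\big(1+\sqrt C\big)(1-P)\ge s-2\epsilon. \tag{21}$$

We insert this into (3) and minimize over $\epsilon$. The result, valid for every $C$, is

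$$\boxed{\;\mathcal E\ge\frac s{1+\sqrt C}-\frac1{(1+\sqrt C)^2}\;} \tag{22}$$

The leading terms of (16) and (22) differ by the factor $\sqrt{1+s^2/3}$. This is below $1.155$ for all gate angles and tends to one for small angles. At $C=100$, the best controlled-Z gate in this class has $0.875<F<0.920$.

### B. Arbitrary local control

Finally, let all levels be driven. We also allow finitely many local measurements on the atoms or the cavity, with later controls depending on the results. The vectors $\Psi$ and $\chi$ then become direct sums over the measurement records. Equation (3) and the relation $\int\ell\,dt=1-P$ continue to hold.

We follow the largest Schmidt coefficient, as was done for direct interactions in Refs. [13,19]. Since the cavity is a third party here, two different cuts are needed. Cut $i$ separates atom $i$ and its reference qubit from everything else. Let $q_i$ be the squared distance of $\Psi$ from the set of product vectors across this cut, summed over the records.

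Fix a record and a time, and write $\Psi=\Psi_\parallel+\Psi_\perp$, where $\Psi_\parallel$ is the leading Schmidt term. Let $Q$ act on the side of atom $i$ and project onto the complement of the leading Schmidt vector. Then $q_i=\|Q\Psi\|^2$ at this time, and $q_i\le\|Q\Psi\|^2$ at all other times with the same $Q$. The Lipschitz function $q_i$ therefore satisfies, almost everywhere,

$$\dot q_i\le2\,{\rm Im}\langle\Psi_\perp|H_{\rm cond}|\Psi\rangle.$$

The diagonal part ${\rm Im}\langle\Psi_\perp|H_{\rm cond}|\Psi_\perp\rangle$ is not positive. An operator acting on only one side of the cut has no matrix element between $\Psi_\perp$ and $\Psi_\parallel$. This removes every term of (18) except $V_i$. It also shows that $\|S_i\Psi\|^2=\|S_i\Psi_\parallel\|^2+\|S_i\Psi_\perp\|^2$, and likewise for $b$. Hence

$$\dot q_i\le2g\big(\|S_i\Psi_\perp\|\,\|b\Psi_\parallel\|+\|b\Psi_\perp\|\,\|S_i\Psi_\parallel\|\big)\le2g\sqrt{n_in_c}.$$

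A local measurement with Kraus operators $M_j$ cannot increase $q_i$ [20]. Indeed, each $M_j\Psi_\parallel$ is a product vector, and $\sum_j\|M_j\Psi_\perp\|^2=\|\Psi_\perp\|^2$. Using (19) and summing over the records, we find that the total changes satisfy

$$\Delta q_1+\Delta q_2\le\sqrt{2C}\,(1-P). \tag{23}$$

To apply this to the gate, multiply the reference state $|11\rangle_{\rm ref}$ by $e^{{\rm i}(\pi-\varphi)}$ in both $\Psi$ and $\Phi$. This leaves $P$, $F$ and $\epsilon$ unchanged. The initial state now has squared Schmidt coefficients $(1\pm s)/2$, so $q_i=(1-s)/2$. The target $\Phi\otimes\chi$ has $q_i=1/2$.

Since $\sqrt{q_i}$ is a distance from a set, the actual final state has $\sqrt{q_i}\ge1/\sqrt2-\epsilon$, and thus $q_i\ge\frac12-\sqrt2\,\epsilon$. Equation (23) gives $\sqrt{2C}\,(1-P)\ge s-2\sqrt2\,\epsilon$. Inserting this into (3) and minimizing over $\epsilon$, we arrive at

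$$\boxed{\;\mathcal E\ge\frac s{\sqrt{2C}}-\frac1C\;} \tag{24}$$

For the controlled-Z gate, the leading term of (24) is exact. Suppose each atom has an additional two-valued degree of freedom, such as a nuclear spin, that is unaffected by the transfer of Section III B. The qubits are kept there while $|A\rangle$ is prepared. One maximally entangled pair, local operations and one classical bit in each direction implement a controlled-Z gate deterministically [21]. Then $F$ approaches the value (17), and the optimal error is

$$\inf\mathcal E=\frac1{\sqrt{2C}}+O(1/C). \tag{25}$$

Equation (23) also limits state preparation. Starting from a product state and ending in a maximally entangled two-qubit state means $\Delta q_i=P/2$. Hence

$$P\le\frac{\sqrt{2C}}{1+\sqrt{2C}}.$$

At $C=100$ this gives $P<0.934$, while Section III B achieves $0.929$.

## V. Conclusions

We have shown that the atom-cavity scheme of Ref. [4], driven by the pulses (9), realizes a controlled-Z gate with an error of at most $2/\sqrt{3C}+1.31/C$. It needs no detectors, no individual addressing and no additional levels. Its leading error coefficient lies 35% below that of Ref. [10].

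The two lower bounds prove the $1/\sqrt C$ law anticipated in Ref. [6] for all schemes of the form (18) that rely on no photon being emitted. Among measurement-free gates with an uncoupled qubit level, the present gate is within 15.5% of the optimum at leading order, and this margin vanishes for small angles. With auxiliary levels and feedback, the optimal coefficient for the controlled-Z gate is exactly $1/\sqrt2$.

We have not determined where between $1$ and $2/\sqrt3$ the optimum with an uncoupled level lies. The estimate (16) holds for sufficiently long pulses, and we have not analyzed gate speed or sensitivity to control errors. The lower bounds concern the emission-free fidelity, so they do not exclude schemes whose qubits survive the loss of a photon [6]. They show that any improvement on the $1/\sqrt C$ scaling in this setup must come from runs in which a photon is emitted.
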